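\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bs{\boldsymbol}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\av[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Complex spherical codes with any number of inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A complex spherical $s$-code is a finite set of unit vectors in $\C^d$ whose distinct members have $s$ inner products, not all real.
Nozaki and Suda asked for the largest $s$-codes, and described the tight ones for $s=2,3$.
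In this paper, we treat arbitrary $s$.
For every $s\geq5$ we show that a largest $s$-code has $d^{s-2}/(s-2)!+O(d^{s-3})$ points.
We also show that every $s$-code has at most $(48\sqrt{s})^{d+1}$ points.
For given $d$ this is roughly the square root of the absolute bound, and the exponent of $s$ is within $1$ of the best possible.
Moreover we classify the tight $s$-codes for all $s$ and all $d\geq 2$.
They are the codes of doubly regular tournaments, one code with $8$ points in $\C^2$, and one code with $27$ points in $\C^3$.
\end{abstract}

\section{Introduction}
Let $\Omega(d)$ denote the unit sphere of $\C^d$. For a finite subset $X$ of $\Omega(d)$, put
\[
D(X)=\{\bs{x}^*\bs{y}\mid \bs{x},\bs{y}\in X,\ \bs{x}\neq\bs{y}\}.
\]
The number $s=|D(X)|$ is the {\it degree} of $X$, and $X$ is a {\it complex spherical $s$-code} if in addition $D(X)\not\subset\R$.
Two codes are {\it isomorphic} if a unitary map carries one onto the other.
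For $s\geq2$, let $M_s(d)$ be the largest size of a complex spherical code of degree at most $s$ in $\Omega(d)$.
Nozaki and Suda \cite{NS2,NS3} posed the problem of finding the largest codes for each $s$ and $d$.

The real version of this problem has a long history.
A subset of $S^{d-1}$ with $s$ inner products has at most $\binom{d+s-1}{s}+\binom{d+s-2}{s-1}$ points \cite{DGS}.
For given $s$ this bound has the correct leading term $d^s/s!$, as the $(0,1)$-vectors of weight $s$ show.
The sets attaining it are the tight spherical $2s$-designs, and Bannai and Damerell \cite{BD} proved that there are none when $s\geq3$ and $d\geq3$.
For given $d$ and large $s$ one meets the distinct distances problem of Erd\H{o}s \cite{E}.
Here Solymosi and Vu \cite{SV} obtained the bound $s^{d/2+O(1)}$; see \cite{TYZ,O} for recent work on the exact exponent in $\R^d$.

Much less is known for $\Omega(d)$.
The absolute bound of Roy and Suda \cite{RS} gives
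\[
M_s(d)\leq\binom{d+s}{s},
\]
and passing to real parts gives $M_s(d)=O(d^{s-1})$ for given $s$.
Bounds for special sets of inner products are found in \cite{KSY,W}.
The results on distinct distances apply only through $\C^d=\R^{2d}$, where they give an exponent of about $d$, as the absolute bound already does.

Roy and Suda also proved a bound for each lower set $\cS\subset\mathbb{N}^2$, which we recall in Section~\ref{sec:tight}.
We call an $s$-code {\it tight} if it attains this bound for some $\cS$ with $|\cS|=s+1$.
Such a code carries a non-symmetric commutative association scheme \cite{RS}.
Two lower sets have been settled.
The $2$-codes with $2d+1$ points correspond to the doubly regular tournaments \cite{RS,NS2}.
The main theorem of \cite{NS3} says that, for $d\geq2$, a $3$-code with $d^2+2d$ points exists only if $d=2$.

In this paper, we study both questions for arbitrary $s$. First we prove
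\[
\binom{d}{s-2}+d\leq M_s(d)\leq\binom{d+s-3}{s-2}+\binom{2d+s-3}{s-3}
\]
for $s\geq5$ and $d\geq s-2$ (Theorem~\ref{thm:degree}).
This determines the exponent and the leading coefficient of $M_s(d)$ as $d\to\infty$. Next we prove
\[
\frac1{2d}\Bigl(\frac{\sqrt s}{24d}\Bigr)^{d-1}\leq M_s(d)\leq(48\sqrt s)^{d+1}
\]
for all $s$ and $d$ (Theorem~\ref{thm:dim}).
Finally we classify all tight $s$-codes with $d\geq2$ (Theorem~\ref{thm:tight}).
They exist only for $s=2,3,5$. This is a complex counterpart of the theorem of Bannai and Damerell.
We do not obtain the exact value of $M_s(d)$, nor the exact exponent of $s$ for given $d$.

The paper is arranged as follows.
Section~\ref{sec:ann} contains lemmas on annihilator polynomials and on spaces of matrices.
In Section~\ref{sec:degree}, we apply them to codes of given degree.
In Section~\ref{sec:dim}, we use Hilbert functions to bound codes of given dimension.
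In Section~\ref{sec:tight}, we classify the tight codes.

\section{Results on annihilators and spaces of matrices}\label{sec:ann}
In this section, we prepare three lemmas for the case of given degree.
Throughout the paper $z$ is a complex variable, $u=\re z$, and $v=\im z$.
Let $\Pi_j$ be the space of complex polynomials in $z,\bar z$ of total degree at most $j$.
An {\it annihilator} of a set $D\subset\C$ is a polynomial $F$ in $z,\bar z$ that vanishes on $D$ and has $F(1)\neq0$.
The first lemma is the usual argument of \cite{DGS,RS}.

\begin{lemma}\label{lem:poly}
Let $X\subset\Omega(d)$. If $D(X)$ has an annihilator $F\in\C z^j+\Pi_{j-1}$, then
$|X|\leq\binom{d+j-1}{j}+\binom{2d+j-1}{j-1}$.
\end{lemma}
\begin{proof}
The functions $\bs{y}\mapsto F(\bs{x}^*\bs{y})$, $\bs{x}\in X$, are linearly independent on $X$.
Each is the sum of a form of degree $j$ in $\bs{y}$ and a polynomial of degree less than $j$ in $\bs{y},\bar{\bs{y}}$.
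\end{proof}

\begin{lemma}\label{lem:ann}
Let $D$ be a set of $s\geq5$ points in the closed unit disc such that $1\notin D$, $\overline{D}=D$, and $D\not\subset\R$.
Then $D$ has an annihilator in $\C z^{s-2}+\Pi_{s-3}$, or $s=5$ and the following hold.
\begin{enumerate}
\item $z\bar z-z^2-\bar z^2$ agrees on $D\cup\{1\}$ with an element of $\Pi_1$.
\item $z^3$ agrees on $D\cup\{1\}$ with an element of $\Pi_2$.
\item $D$ has an annihilator in $\C z^2\bar z+\Pi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_i\pm b_i\sqrt{-1}$ $(1\leq i\leq c)$ be the non-real points of $D$. Note that $a_i<1$.
Put $p=\prod_{\beta\in D\cap\R}(z-\beta)$, which has degree $s-2c$.
The product of $p$ and the distinct factors $u-a_i$ is an annihilator.
It lies in $\Pi_{s-3}$ if $c\geq3$, or if $c=2$ and $a_1=a_2$.

In the other cases we choose $q$ with $vq=p$ at the non-real points, so that $p-vq$ is an annihilator.
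For $c=1$ we can take $q\in\Pi_1$.
For $c=2$ and $a_1\neq a_2$ we can take $q$ in the span of $1,u,v,uv$.
This proves the lemma unless $s=5$, $c=2$, and $a_1\neq a_2$.

In this last case let $\beta$ be the real point of $D$, and put $Q=(u-1)(u-\beta)$.
Both $Q$ and $v^2$ vanish at $1$ and $\beta$.
Suppose the non-zero vectors $(Q(a_1),Q(a_2))$ and $(b_1^2,b_2^2)$ are linearly independent.
Then adding a suitable combination of $Q$ and $v^2$ to $u-\beta$ gives an annihilator in $\Pi_2$.

Otherwise $Q=\kappa v^2$ on $D\cup\{1\}$ for some $\kappa\neq0$.
We compute with functions on $D\cup\{1\}$ modulo $\Pi_2$.
We have $uv^2\equiv u^3/\kappa$. Moreover $u^2v\equiv v^3\equiv0$, because both lie in the span of $v$ and $uv$. Hence
\[
z^3\equiv(1-3/\kappa)u^3,\qquad z^2\bar z\equiv(1+1/\kappa)u^3.
\]
The annihilator $(u-\beta)(u-a_1)(u-a_2)$ is congruent to $u^3$.
If $\kappa\neq3$, there is thus an annihilator in $\C z^3+\Pi_2$.
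If $\kappa=3$, we obtain (2) and (3), and (1) follows from $u^2-3v^2=z^2+\bar z^2-z\bar z$.
\end{proof}

The exceptional case of Lemma~\ref{lem:ann} will be reduced to a count in an oriented graph.

\begin{lemma}\label{lem:iso}
Let $L$ be a linear space of complex $d\times d$ matrices such that $\tr(\bs{A}\bs{B})=0$ for all $\bs{A},\bs{B}\in L$.
Let $W$ be a linear space of $d\times d\times d$ arrays $T=(T_{hij})$ such that $T_{hij}=T_{ihj}$ and each matrix $\bs{T}_h=(T_{hij})_{i,j}$ lies in $L$.
Then $\dim W\leq\binom{d+1}{3}+d^2$.
\end{lemma}
\begin{proof}
Take real numbers $w_1,\ldots,w_d$ that are linearly independent over $\mathbb{Q}$.
Give the position $(i,j)$ the weight $w_i-w_j$, and the position $(h,i,j)$ the weight $w_h+w_i-w_j$.
A {\it leading position} of a non-zero matrix or array is a position of largest weight among those with non-zero entry.
For $i\neq j$, write $i\to j$ if $(i,j)$ is a leading position of some matrix in $L$.

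Suppose $i\to j$ and $j\to i$, by the matrices $\bs{A}$ and $\bs{B}$ respectively.
If $\bs{A}_{ab}\bs{B}_{ba}\neq0$, then $w_a-w_b\leq w_i-w_j$ and $w_b-w_a\leq w_j-w_i$, and so $(a,b)=(i,j)$.
Thus $\tr(\bs{A}\bs{B})=\bs{A}_{ij}\bs{B}_{ji}\neq0$, a contradiction.
Therefore $\to$ is an oriented graph.

The arrays with $T_{hii}=0$ for all $h,i$ form a subspace $W'$ of codimension at most $d^2$ in $W$.
Let $(h,i,j)$ be a leading position of a non-zero $T\in W'$.
Then $j\notin\{h,i\}$, and the matrices $\bs{T}_h$ and $\bs{T}_i$ show that $i\to j$ and $h\to j$.
It follows that an element of $W'$ is determined by its entries at the positions $(h,i,j)$ with $h\leq i$, $h\to j$, and $i\to j$.
Each set of two or three vertices supports at most one such position.
Hence $\dim W'\leq\binom d2+\binom d3=\binom{d+1}3$.
\end{proof}

\section{Largest codes of given degree}\label{sec:degree}
In this section, we determine the leading term of $M_s(d)$ for given $s\geq5$. We begin with a construction.

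\begin{example}\label{ex:johnson}
Let $r=s-2\geq2$ and $d\geq r$.
Take the $(0,1)$-vectors of weight $r$ divided by $\sqrt r$, together with $\sqrt{-1}$ times the standard basis vectors.
These $\binom dr+d$ unit vectors have their inner products in
\[
\{0,1/r,\ldots,(r-1)/r\}\cup\{\pm\sqrt{-1/r}\}.
\]
The two non-real values always occur, and all $s$ values occur if $d\geq2r$.
\end{example}

\begin{theorem}\label{thm:degree}
For $s\geq5$ and $d\geq s-2$, we have
\[
\binom{d}{s-2}+d\leq M_s(d)\leq\binom{d+s-3}{s-2}+\binom{2d+s-3}{s-3}.
\]
In particular, for given $s\geq5$, a largest $s$-code in $\Omega(d)$ has $d^{s-2}/(s-2)!+O(d^{s-3})$ points.
\end{theorem}
\begin{proof}
The lower bound is Example~\ref{ex:johnson}.
Let $X\subset\Omega(d)$ be a complex spherical code of degree at most $s$.
By adding real numbers, we enlarge $D(X)$ to a set $D$ of size $s$ as in Lemma~\ref{lem:ann}.
By Lemma~\ref{lem:poly}, we may assume that $s=5$ and that (1)--(3) of Lemma~\ref{lem:ann} hold.

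Let $K$ be the space of functions $f\colon X\to\C$ such that $\sum_{\bs{y}\in X}f(\bs{y})P(\bs{y})=0$ whenever $P$ is a polynomial of degree at most $2$ in $\bs{y}$ alone, or in $\bar{\bs{y}}$ alone. Then
\begin{equation}\label{eq:K}
\dim K\geq|X|-(d^2+3d+1).
\end{equation}
By (1), each $F\in\Pi_2$ agrees on $D\cup\{1\}$ with a combination of $1,z,\bar z,z^2,\bar z^2$. Hence
\begin{equation}\label{eq:kill}
\sum_{\bs{y}\in X}F(\bs{x}^*\bs{y})f(\bs{y})=0\qquad(F\in\Pi_2,\ f\in K,\ \bs{x}\in X).
\end{equation}
By (2) and \eqref{eq:kill}, every $f\in K$ satisfies
\begin{equation}\label{eq:cubic}
\Bigl\|\sum_{\bs{y}}f(\bs{y})\,\bs{y}\otimes\bs{y}\otimes\bs{y}\Bigr\|^2
=\sum_{\bs{x},\bs{y}}\overline{f(\bs{x})}f(\bs{y})(\bs{x}^*\bs{y})^3=0.
\end{equation}

For $f\in K$, define an array by $T^f_{hij}=\sum_{\bs{y}}f(\bs{y})y_hy_i\bar y_j$.
If $T^f=0$, then the equation in \eqref{eq:kill} also holds for $F=z^2\bar z$, and so for the annihilator in (3). This gives $f=0$.
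Thus $f\mapsto T^f$ is injective. For $f,g\in K$ we have
\[
\tr(\bs{T}^f_h\bs{T}^g_k)=\sum_{\bs{x},\bs{y}}f(\bs{x})x_h\,g(\bs{y})y_k\,|\bs{x}^*\bs{y}|^2.
\]
By (1), we may replace $|\bs{x}^*\bs{y}|^2$ by a combination of $(\bs{x}^*\bs{y})^j$ and $(\bs{y}^*\bs{x})^j$ with $j\leq2$.
By \eqref{eq:cubic} and the definition of $K$, the terms of the first kind vanish on summing over $\bs{y}$, and those of the second kind vanish on summing over $\bs{x}$.
So Lemma~\ref{lem:iso} applies to the span $L$ of all the matrices $\bs{T}^f_h$, and $\dim K\leq\binom{d+1}3+d^2$.
From \eqref{eq:K} we obtain $|X|\leq\binom{d+1}3+\binom{2d+2}2$, which is below the stated bound.
\end{proof}

\begin{remark}
For $s=4$, one of the polynomials $p-vq$ and $(u-a_1)(u-a_2)$ from the proof of Lemma~\ref{lem:ann} is an annihilator in $\Pi_2$.
Hence $\binom{d+1}2\leq M_4(d)\leq\binom{2d+2}2$.
The exponent is again $s-2$, but the leading coefficient is not determined.
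\end{remark}

\section{Largest codes of given dimension}\label{sec:dim}
In this section, we give a bound for large $s$.
We look for a hyperplane that contains many points, and use induction on the dimension.
This plan is due to Solymosi and Vu \cite{SV}, who worked with cell decompositions of real space.
We use Hilbert functions and a scaling of vectors in their place.

For a finite set $Z\subset\C^d$, let $h_Z(m)$ be the dimension of the space of functions on $Z$ given by polynomials of degree at most $m$ in $y_1,\ldots,y_d$ (without conjugates).
Part (1) of the next lemma is a weak form of Macaulay's growth theorem.

\begin{lemma}\label{lem:hilbert}
Let $Z\subset\C^d$ be finite, and $m\geq1$. Then the following hold.
\begin{enumerate}
\item $h_Z(m+1)\leq(1+\frac d{m+1})h_Z(m)$.
\item If a linear form takes at most $\sigma$ values on $Z$, and $Z_1,Z_2,\ldots$ are its level sets in $Z$, then
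$\sum_jh_{Z_j}(m)\leq3(1+\sigma d/m)h_Z(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Fix a monomial order that refines the degree.
Call a monomial standard if it is not a combination of smaller monomials on $Z$.
There are $h_Z(m)$ standard monomials of degree at most $m$, and a divisor of a standard monomial is standard.
Homogenize these monomials to degree $m$ with one new variable, and let $O_m\subset\mathbb{N}^{d+1}$ be the set of their exponents.
Lowering a positive coordinate of an element of $O_{m+1}$ by $1$ gives an element of $O_m$. Therefore
\[
(m+1)|O_{m+1}|=\sum_{a\in O_{m+1}}\sum_{i=0}^da_i\leq\sum_{b\in O_m}\sum_{i=0}^d(b_i+1)=(m+d+1)|O_m|.
\]

(2): Put $b=\lfloor m/d\rfloor$.
Divide the level sets into at most $1+\sigma d/m$ groups, each with at most $b+1$ members.
On the union of one group, the characteristic function of each member is a polynomial of degree at most $b$ in the linear form.
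So the sum of $h_{Z_j}(m)$ over a group is at most $h_Z(m+b)$.
By (1), this is at most $(1+d/m)^{m/d}h_Z(m)\leq3h_Z(m)$.
\end{proof}

The following is a version of the scaling theorem of Barthe \cite{B} and Forster \cite{F}. We include its short proof.

\begin{lemma}\label{lem:scale}
Let $(\bs{v}_y)_{y\in Z}$ be a finite family of complex vectors, and $\rho>0$.
For $Y\subset Z$, let $r(Y)$ be the dimension of the span of $(\bs{v}_y)_{y\in Y}$.
Suppose $|Y|<\rho\,r(Y)$ for all non-empty $Y\subset Z$.
Then there are an invertible matrix $\bs{B}$ and numbers $c_y>0$ such that the vectors $\bs{p}_y=c_y\bs{B}\bs{v}_y$ have norm $1$, and $\rho\bs{I}-\sum_y\bs{p}_y\bs{p}_y^*$ is positive semidefinite.
\end{lemma}
\begin{proof}
For $t\in\R^Z$, put
\[
\bs{S}=\bs{I}+\sum_ye^{t_y}\bs{v}_y\bs{v}_y^*,\qquad\Phi(t)=\rho\log\det\bs{S}-\sum_yt_y.
\]
Choose a linearly independent subfamily $Y$ greedily among the indices with $t_y>0$, in decreasing order of $t_y$.
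By the Cauchy--Binet formula, there is a constant $C$ independent of $t$ such that
\[
\log\det\bs{S}\geq\sum_{y\in Y}t_y-C=\int_0^\infty r(\{y\mid t_y>\tau\})\,d\tau-C.
\]
There is $\delta\in(0,1)$ with $\rho\,r(Y')\geq(1+\delta)|Y'|$ for all $Y'\subset Z$.
Hence $\Phi(t)\geq\delta\sum_y|t_y|-\rho C$, and $\Phi$ has a minimum.
At the minimum we have $\rho e^{t_y}\bs{v}_y^*\bs{S}^{-1}\bs{v}_y=1$ for all $y$.
The vectors $\bs{p}_y=(\rho e^{t_y})^{1/2}\bs{S}^{-1/2}\bs{v}_y$ thus have norm $1$, and $\rho\bs{I}-\sum_y\bs{p}_y\bs{p}_y^*=\rho\bs{S}^{-1}$.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $q$ be a positive integer, and let $X\subset\Omega(d)$ satisfy $|D(X)|<q^2$ and $|X|\geq12q(6q)^d$.
Then some complex hyperplane through the origin contains at least $|X|/(24q)$ points of $X$.
\end{lemma}
\begin{proof}
For $m\geq dq$, put $\rho_m=1+q^2d/m$, so that $\rho_m\leq2q$.
Call a pair $(Z,m)$ {\it dense} if $\emptyset\neq Z\subset X$, $m\geq dq$, and $|Z|\geq6\rho_mh_Z(m)$.
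The pair $(X,dq)$ is dense, because $h_X(dq)\leq\binom{dq+d}d\leq(6q)^d$.
No pair with $m\geq|X|$ is dense, because then $h_Z(m)=|Z|$.
Take a dense pair $(Z,m)$ with $m$ as large as possible.
By maximality and Lemma~\ref{lem:hilbert}~(1), each non-empty $Y\subset Z$ satisfies
\[
|Y|<6\rho_{m+1}h_Y(m+1)\leq24q\,h_Y(m).
\]
For $\bs{y}\in Z$, let $\bs{v}_{\bs{y}}$ list the values at $\bs{y}$ of the monomials of degree at most $m$.
Then $r(Y)=h_Y(m)$, and Lemma~\ref{lem:scale} applies with $\rho=24q$.
The weights $w(\bs{y},\bs{y}')=|\bs{p}_{\bs{y}}^*\bs{p}_{\bs{y}'}|^2$ satisfy $w(\bs{y},\bs{y})=1$ and
\begin{equation}\label{eq:total}
\sum_{\bs{y},\bs{y}'\in Z}w(\bs{y},\bs{y}')\leq24q|Z|.
\end{equation}

Fix $\bs{x}\in X$, and let $Z_j$ be the level sets in $Z$ of the form $\bs{y}\mapsto\bs{x}^*\bs{y}$. There are at most $q^2$ of them.
The Gram matrix of $(\bs{p}_{\bs{y}})_{\bs{y}\in Z_j}$ has trace $|Z_j|$ and rank $h_{Z_j}(m)$.
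By the Cauchy--Schwarz inequality and Lemma~\ref{lem:hilbert}~(2),
\[
\sum_j\sum_{\bs{y},\bs{y}'\in Z_j}w(\bs{y},\bs{y}')\geq\sum_j\frac{|Z_j|^2}{h_{Z_j}(m)}\geq\frac{|Z|^2}{3\rho_mh_Z(m)}\geq2|Z|.
\]
So the pairs $\bs{y}\neq\bs{y}'$ with $\bs{x}^*(\bs{y}-\bs{y}')=0$ have total weight at least $|Z|$.
Sum this over $\bs{x}\in X$ and compare with \eqref{eq:total}.
We find $\bs{y}\neq\bs{y}'$ such that $\bs{y}-\bs{y}'$ is orthogonal to at least $|X|/(24q)$ points of $X$.
\end{proof}

\begin{theorem}\label{thm:dim}
For $s\geq2$ and $d\geq1$, we have
\[
\frac1{2d}\Bigl(\frac{\sqrt s}{24d}\Bigr)^{d-1}\leq M_s(d)\leq(48\sqrt s)^{d+1}.
\]
\end{theorem}
\begin{proof}
Put $q=\lfloor\sqrt s\rfloor+1\leq2\sqrt s$.
We claim that $|X|\leq(24q)^{d+1}$ for each $X\subset\Omega(d)$ with $|D(X)|<q^2$.
For $d=1$ we have $|X|\leq q^2$.
For $d\geq2$ the claim follows by induction from Lemma~\ref{lem:rich}, since a hyperplane through the origin meets $\Omega(d)$ in a copy of $\Omega(d-1)$.

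The lower bound comes from a lattice, as in \cite{E}.
It is trivial for $s<36d^2$. Otherwise put $N=\lfloor(s/36d^2)^{1/4}\rfloor$, so that $N^2\geq\sqrt s/(24d)$.
The lattice $\mathbb{Z}[\sqrt{-1}]^d$ has at least $N^{2d}$ vectors with $1\leq\bs{y}^*\bs{y}\leq2dN^2$.
Hence some sphere $\bs{y}^*\bs{y}=\nu$ with $1\leq\nu\leq2dN^2$ contains at least $N^{2d-2}/(2d)$ lattice points.
The inner products of all lattice points on this sphere are Gaussian integers of modulus at most $\nu$, and $\nu\sqrt{-1}$ is one of them.
Their number is at most $9\nu^2\leq s$. Dividing by $\sqrt\nu$ gives the desired code.
\end{proof}

\section{Tight complex spherical $s$-codes}\label{sec:tight}
In this section, we classify the tight $s$-codes for $d\geq2$.
We first recall what we need from \cite{RS}.

Let $(a)_j=a(a+1)\cdots(a+j-1)$.
Let $m_{k,l}$ be the dimension of the space of harmonic polynomials of bidegree $(k,l)$ on $\C^d$, and let $g_{k,l}(\bs{x}^*\bs{y})$ be its reproducing kernel on $\Omega(d)$. Explicitly,
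\begin{align*}
g_{k,l}(z)&=\frac{d+k+l-1}{(d-1)!}\sum_{i=0}^{\min(k,l)}(-1)^i\frac{(d+k+l-i-2)!}{i!\,(k-i)!\,(l-i)!}z^{k-i}\bar z^{\,l-i},\\
m_{k,l}&=g_{k,l}(1)=\frac{d+k+l-1}{d-1}\cdot\frac{(d-1)_k(d-1)_l}{k!\,l!}.
\end{align*}
The leading coefficient of $g_{k,l}$ is $c_{k,l}=(d)_{k+l}/(k!\,l!)$.
It is strictly increasing in $k$ and in $l$, and $c_{k,0}=m_{k,0}$. We also have
\begin{equation}\label{eq:ratio}
\frac{m_{k,l}}{m_{k+l,0}}=\prod_{i=0}^{l-1}\frac{(k+1+i)(d-1+i)}{(1+i)(d-1+k+i)}.
\end{equation}
In each factor the numerator exceeds the denominator by $k(d-2)$.
Thus $m_{k,l}\geq m_{k+l,0}$, with equality if and only if $kl=0$ or $d=2$.

The harmonic polynomials with $k+l=j$ together span those of degree $j$ on $\R^{2d}$.
Hence $\sum_{k+l\leq t}g_{k,l}(z)$ is a polynomial $R_t(u)$ in $u=\re z$. We shall use
\[
R_2(u)=2(d)_2u^2+2du-d,\qquad R_3(u)=\tfrac43(d)_3u^3+2(d)_2u^2-2(d)_2u-d.
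\]

A finite set $\cS\subset\mathbb{N}^2$ is a {\it lower set} if it is closed under decreasing either coordinate.
A set $X\subset\Omega(d)$ is an {\it $\cS$-code} if $D(X)$ has an annihilator in the real span of the $z^k\bar z^l$ with $(k,l)\in\cS$.
Put $\cT=\{(k+l',l+k')\mid(k,l),(k',l')\in\cS\}$, which is again a lower set. For $n=|X|$, we write
\[
\av F=\frac1{n^2}\sum_{\bs{x},\bs{y}\in X}F(\bs{x}^*\bs{y}),\qquad
\varepsilon_{p,q}=\av{z^p\bar z^q}-\delta_{p,q}\frac{p!}{(d)_p}.
\]
The subtracted term is the corresponding average over $\Omega(d)$. Note that $\varepsilon_{p,q}=\varepsilon_{q,p}$.

\begin{theorem}[{\cite[Theorems 4.2, 5.4]{RS}}]\label{thm:RS}
An $\cS$-code $X$ satisfies $|X|\leq\sum_{(k,l)\in\cS}m_{k,l}$.
If equality holds, then $X$ is a complex spherical $\cT$-design. In particular, $\varepsilon_{p,q}=0$ for all $(p,q)\in\cT$.
\end{theorem}

A {\it tight $s$-code} is an $s$-code that attains this bound as an $\cS$-code with $|\cS|=s+1$.
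The following examples are known. Let $\omega=e^{2\pi\sqrt{-1}/3}$.

\begin{example}\label{ex:tight}
\begin{enumerate}
\item A $2$-code with $2d+1$ points in $\Omega(d)$ is tight for $\cS=\{(0,0),(1,0),(0,1)\}$.
These codes are the representations of the doubly regular tournaments of order $2d+1$ \cite{RS,NS2}.
\item There is a unique $3$-code with $8$ points in $\Omega(2)$ \cite{NS3}.
Its inner products are $-1$ and $\pm\sqrt{-1/3}$, and it is tight for $\cS=\{0,1\}^2$.
\item The cyclic shifts of the vectors $(\omega^a,-\omega^b,0)/\sqrt2$ are the $27$ vertices of the Hessian polyhedron \cite{C}.
Their inner products are $\omega,\bar\omega,-1/2,-\omega/2,-\bar\omega/2$, with annihilator $(2u+1)(4u-1)$.
They form a tight $5$-code in $\Omega(3)$ for $\cS=\{(k,l)\mid k+l\leq2\}$.
\end{enumerate}
\end{example}

From now on, $X$ is a tight $s$-code with lower set $\cS$, and $t=\max\{k+l\mid(k,l)\in\cS\}$. Note that $(t,t)\in\cT$.
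Let $\bs{G}_{k,l}$ be the matrix indexed by $X$ with entries $g_{k,l}(\bs{x}^*\bs{y})/n$.
It is positive semidefinite, its trace is $m_{k,l}$, and its rank is at most $m_{k,l}$.

Put $(p,q)=(k+l',l+k')$.
The product $g_{k,l}\overline{g_{k',l'}}$ is a combination of the monomials $z^{p-i}\bar z^{q-i}$.
Its average over $\Omega(d)$ is $\delta_{k,k'}\delta_{l,l'}m_{k,l}$.
So, provided that $\varepsilon_{p-i,q-i}=0$ for $1\leq i\leq\min(p,q)$, we have
\begin{equation}\label{eq:trace}
\tr(\bs{G}_{k,l}\bs{G}_{k',l'})=\delta_{k,k'}\delta_{l,l'}m_{k,l}+c_{k,l}c_{k',l'}\varepsilon_{p,q}.
\end{equation}
For $k+l\leq t$ this gives $\tr\bs{G}_{k,l}^2=m_{k,l}$.
Hence $\bs{G}_{k,l}$ is an orthogonal projection of rank $m_{k,l}$, whether or not $(k,l)\in\cS$.

By \eqref{eq:trace}, the projections with $(k,l)\in\cS$ are mutually orthogonal, and by tightness their sum is $\bs{I}$.
They lie in the span $\cA$ of the $s+1$ adjacency matrices $\bs{A}_\alpha$ of the relations $\bs{x}^*\bs{y}=\alpha$.
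Since $|\cS|=s+1$, the space $\cA$ is a commutative algebra, and they are its primitive idempotents (compare \cite[Theorem 6.1]{RS}).
Every $\bs{G}_{k,l}$ with $k+l\leq t$ is therefore a sum of some of them, which we call its {\it summands}.
Complex conjugation preserves $\cA$, and interchanges $\bs{G}_{k,l}$ and $\bs{G}_{l,k}$.

\subsection{The lower set of a tight code}
One number $\varepsilon_{p,q}$ governs several of the traces \eqref{eq:trace}. We determine $\cS$ by comparing these traces.

\begin{lemma}\label{lem:two}
Suppose $d=2$ and $\bs{G}_{j,0}=\bs{G}_{1,j-1}$ for some $j$ with $2\leq j\leq t$.
Then $j=t\leq3$. If $t=3$, then $6$ divides $n^2$.
\end{lemma}
\begin{proof}
Each $\alpha\in D(X)\cup\{1\}$ satisfies $\alpha^j=\bar\alpha^{j-2}(j|\alpha|^2-j+1)$.
So $\xi=|\alpha|^2$ lies in $\{0,c,1\}$, where $c=(j-1)/(j+1)$, and $\xi\neq0$ if $j=2$.
For a polynomial $P$ of degree at most $t$, we have $\av{P(|z|^2)}=\int_0^1P(\xi)\,d\xi$.
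The polynomial $\xi(1-\xi)(\xi-c)^2$ shows that $t\leq3$.
If $j=2$, then $(1-\xi)(\xi-c)^2$ shows that $t=2$.
If $j=t=3$, then $\xi(2\xi-1)$ shows that exactly $n^2/6$ pairs have $\xi=1$.
\end{proof}

\begin{lemma}\label{lem:axis}
The idempotents $\bs{G}_{j,0}$ and $\bs{G}_{0,j}$ are primitive for all $j\leq t$.
\end{lemma}
\begin{proof}
Let $j\geq2$ be the least integer such that neither $(j,0)$ nor $(0,j)$ lies in $\cS$.
By conjugation the assertion holds for all smaller indices, so we may assume $j\leq t$.
Since $D(X)$ is closed under conjugation, we may interchange the coordinates of $\cS$ and assume $(j-1,0)\in\cS$.

Let $\bs{G}_{k,l}$ be a summand of $\bs{G}_{j,0}$, where $(k,l)\in\cS$.
From $m_{k+l,0}\leq m_{k,l}\leq m_{j,0}$ we get $k+l\leq j$.
Since $(j-1+l,k)\in\cT$, equation \eqref{eq:trace} applies and gives
\[
m_{k,l}=c_{j,0}c_{k,l}\varepsilon_{j+l,k}.
\]
Thus $(j+l,k)\notin\cT$, and so $(k,l+1)\notin\cS$.
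Hence at most one summand has $k=0$, and its rank is less than $m_{j,0}$.
We may therefore choose a summand with $k\geq1$.

The distinct pairs $(j-1,1)$ and $(k-1,l+1)$ also lead to $\varepsilon_{j+l,k}$. By \eqref{eq:trace},
\[
\frac{jk}{l+1}m_{k,l}=\tr(\bs{G}_{j-1,1}\bs{G}_{k-1,l+1})\leq m_{k-1,l+1}=\frac k{l+1}\cdot\frac{d-1+l}{d-2+k}\,m_{k,l}.
\]
It follows that
\[
j\leq\frac{d-1+l}{d-2+k}\leq\frac{d-2+j}{d-1}\leq j.
\]
Equality throughout forces $d=2$ and $(k,l)=(1,j-1)$.
Comparing ranks, we see that $\bs{G}_{j,0}=\bs{G}_{1,j-1}$, which is primitive.
By Lemma~\ref{lem:two} we have $j=t$, and no index remains.
\end{proof}

\begin{lemma}\label{lem:strength}
We have $\varepsilon_{p,q}=0$ whenever $p+q<2t$.
\end{lemma}
\begin{proof}
Take a counterexample with $p\geq q$ and $p+q$ least. Since $(t,t)\in\cT$, we have $p>t$.
Put $b=p+q-t$, so that $q<b<t$. By \eqref{eq:trace},
\[
\tr(\bs{G}_{t,0}\bs{G}_{q,b-q})=m_{t,0}c_{q,b-q}\varepsilon_{p,q},\qquad
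\tr(\bs{G}_{b,0}\bs{G}_{q,t-q})=m_{b,0}c_{q,t-q}\varepsilon_{p,q}.
\]
These traces are not zero. By Lemma~\ref{lem:axis}, they equal $m_{t,0}$ and $m_{b,0}$.
Hence $c_{q,b-q}=c_{q,t-q}$, which is false.
\end{proof}

\begin{lemma}\label{lem:shape}
One of the following holds.
\begin{enumerate}
\item $X$ is a $3$-code with $8$ points in $\Omega(2)$.
\item $\cS=\{(k,l)\mid k+l\leq t\}$, and $\varepsilon_{p,q}=0$ for $p+q\leq2t$.
Moreover $n=R_t(1)$, and $R_t(\re\alpha)=0$ for $\alpha\in D(X)$.
\item $\cS$ is the set in $(2)$ with one of $(t,0)$, $(0,t)$ removed, and $\varepsilon_{p,q}=0$ for $p+q\leq2t$ except at $(2t,0)$ and $(0,2t)$.
Moreover $n=R_t(1)-m_{t,0}$, and $R_t(\re\alpha)=m_{t,0}\alpha^t$ for $\alpha\in D(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strength}, equation \eqref{eq:trace} holds for all pairs of total degree at most $t$.
If $k+l<t$, then $\bs{G}_{k,l}$ is orthogonal to all the other projections, and so $(k,l)\in\cS$.
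Put $\bs{E}_k=\bs{G}_{k,t-k}$ for $0\leq k\leq t$, and
\[
N=\{e\mid1\leq e\leq t,\ \varepsilon_{t+e,t-e}\neq0\}.
\]
For $k\neq k'$, we have $\bs{E}_k\bs{E}_{k'}\neq0$ if and only if $|k-k'|\in N$.
In particular, the primitive idempotent $\bs{E}_0$ is a summand of $\bs{E}_e$ for each $e\in N$.

Suppose $N$ has an element $e<t$.
From $\tr(\bs{E}_e\bs{E}_0)=m_{0,t}$ we get $c_{e,t-e}\varepsilon_{t+e,t-e}=1$. Therefore
\[
\frac{t(t-e)}{e+1}m_{0,t}=\tr(\bs{E}_{e+1}\bs{E}_1)\leq m_{1,t-1}=\frac{t(d-1)}{d-2+t}m_{0,t},
\]
that is,
\begin{equation}\label{eq:e}
(t-e)(d-2+t)\leq(e+1)(d-1).
\end{equation}
As $t\geq2$, this implies $e\geq t/2$.
If $e<e'<t$ were both in $N$, then $\bs{E}_e$ and $\bs{E}_{e'}$ would share the summand $\bs{E}_0$, and $e'-e<t/2$ would lie in $N$.
So $e$ is the only element of $N$ below $t$.

If $\bs{E}_e\neq\bs{E}_0$, then $\bs{E}_e$ has another summand $\bs{E}_k$ with $k\neq0,e$, and necessarily $k=2e=t$.
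Thus $\bs{E}_e=\bs{E}_0+\bs{E}_t$ and $m_{e,e}=2m_{2e,0}$.
For $e=1$ this reads $d^2-1=d^2+d$.
For $e\geq2$, the first factor of \eqref{eq:ratio} and inequality \eqref{eq:e} give
\[
\frac{m_{e,e}}{m_{2e,0}}\geq\frac{(e+1)(d-1)}{d-1+e}\geq\frac{e(d-2+2e)}{d-1+e}>2.
\]
Both are contradictions, and hence $\bs{E}_e=\bs{E}_0$.
Then $d=2$ by \eqref{eq:ratio}, and $e=t-1$ by \eqref{eq:e}.
Conjugation gives $\bs{E}_1=\bs{E}_t$, and Lemma~\ref{lem:two} applies.
If $t=3$, then $\bs{E}_0=\bs{E}_2\neq\bs{E}_1=\bs{E}_3$ and $n=1+4+9+8=22$, but $6$ does not divide $22^2$.
If $t=2$, then $\bs{E}_0=\bs{E}_1=\bs{E}_2$, so that $|\cS|=4$ and $n=1+4+3=8$. This is (1).

There remain the cases $N=\emptyset$ and $N=\{t\}$.
In the first, all $\bs{E}_k$ are mutually orthogonal, and $\sum_{k+l\leq t}\bs{G}_{k,l}=\bs{I}$.
In the second, the only exception is $\bs{E}_0=\bs{E}_t$, and the sum is $\bs{I}+\bs{G}_{t,0}$.
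Reading off the entries, we obtain (2) and (3).
\end{proof}

\subsection{Classification of tight codes}
We treat the two remaining families by integrality.
Each $\bs{A}_\alpha$ has constant row sum $k_\alpha$.
By taking the trace of $\bs{A}_{\bar\alpha}\bs{G}_{k,l}$, we see that
\begin{equation}\label{eq:eig}
k_\alpha\,g_{k,l}(\alpha)/m_{k,l}\qquad((k,l)\in\cS)
\end{equation}
is an eigenvalue of $\bs{A}_{\bar\alpha}$, and hence an algebraic integer.

\begin{lemma}\label{lem:arith}
Suppose that $(2)$ or $(3)$ of Lemma~$\ref{lem:shape}$ holds with $t\geq2$.
\begin{enumerate}
\item For $\alpha,\gamma\in D(X)$ with $\alpha\notin\R$, the numbers $\re\gamma$, $|\gamma|^2$, and $\im\gamma/\im\alpha$ are rational.
\item Suppose every non-zero real part of an element of $D(X)$ is $1/(1+\rho)$ or $1/(1-\rho)$, where $\rho^2>5$ is rational.
Then each $\bs{x}\in X$ has $(\rho+1)^3(\rho-2)/4$ points $\bs{y}\in X$ with $\re(\bs{x}^*\bs{y})=1/(1+\rho)$.
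Moreover $\rho$ is an integer not divisible by $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): An automorphism of the field $\C$, applied entrywise, permutes the primitive idempotents of $\cA$ and preserves their ranks.
Only $\bs{G}_{1,0}$ and $\bs{G}_{0,1}$ have rank $d$.
So the automorphism acts on $D(X)$ as the identity or as conjugation. In both cases it fixes the three numbers.

(2): Let $k_\pm$ be the number of points with real part $1/(1\pm\rho)$. From $\av u=\av{u^3}=0$ we have
\[
1+\frac{k_+}{(1+\rho)^i}+\frac{k_-}{(1-\rho)^i}=0\qquad(i=1,3).
\]
Hence $4k_+=(\rho+1)^3(\rho-2)=\rho^4-3\rho^2-2+\rho(\rho^2-5)$.
It follows that $\rho$ is rational, and it is a root of a monic integral polynomial.
If $4$ divided $\rho$, the right-hand side would be congruent to $2$ modulo $4$.
\end{proof}

\begin{lemma}\label{lem:near}
Case $(3)$ of Lemma~$\ref{lem:shape}$ does not occur.
\end{lemma}
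\begin{proof}
In this case $\alpha^t$ is real for all $\alpha\in D(X)$. Since $D(X)\not\subset\R$, we have $t\geq2$.
For $\alpha\neq0$, the ratio $\alpha/\bar\alpha$ is a $t$-th root of unity.
Let $\zeta^t=1$, and let $\chi_\zeta$ be the characteristic function of the line $z=\zeta\bar z$.
For an integer $i$ with $t/2\leq i\leq t$, we have on $D(X)\cup\{1\}$ the identity
$|z|^{2i}\chi_\zeta=\frac1t\sum_{-t/2<j\leq t/2}\zeta^{-j}z^{i+j}\bar z^{i-j}$. Therefore
\begin{equation}\label{eq:line}
\av{|z|^{2i}\chi_\zeta}=\frac{i!}{t\,(d)_i}\qquad(t/2\leq i\leq t).
\end{equation}
In particular, each $\zeta\neq1$ equals $\alpha/\bar\alpha$ for some $\alpha\in D(X)$.

Suppose $t$ is even.
The purely imaginary $\alpha\in D(X)$ satisfy $m_{t,0}\alpha^t=R_t(0)$, and so have a common modulus.
Equation \eqref{eq:line} with $\zeta=-1$ gives $|\alpha|^2=(i+1)/(d+i)$ for $t/2\leq i<t$.
This is strictly increasing in $i$, and hence $t=2$.
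Put $\rho^2=(3d+5)/2$. Then $n=d\rho^2$.
The real elements of $D(X)$ are roots of $\frac32(d+1)u^2+2u-1$, which are $1/(1\pm\rho)$.
For the two purely imaginary elements, \eqref{eq:line} gives $|\alpha|^2=2/(d+1)$ and $k_\alpha=(d+1)\rho^2/8$.
The eigenvalue \eqref{eq:eig} for $(k,l)=(1,1)$ is
\[
k_\alpha\frac{d|\alpha|^2-1}{d-1}=\frac{\rho^2}8.
\]
This contradicts Lemma~\ref{lem:arith}~(2).

Suppose $t$ is odd.
By Lemma~\ref{lem:arith}~(1), $\zeta+\bar\zeta$ is rational for every $t$-th root of unity $\zeta$.
Hence $t=3$ and $|D(X)|=8$.
The real elements of $D(X)$ are roots of a cubic, so at least five elements are non-real.
Thus at least three have the form $\omega/y$ with $y$ real, and $y$ is rational by Lemma~\ref{lem:arith}~(1).
With $c=d+1\geq3$, the equation $R_3(-1/(2y))=m_{3,0}/y^3$ becomes
\[
f(y):=y^3-cy^2-\frac c2y+\frac{c(c+1)}3=0.
\]
So all three roots of $f$ are rational.
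If $a/b$ is a root in lowest terms, then $b^2$ divides $6a^2(a-cb)$, and hence $b=1$.
On the other hand, $f(c)=c(2-c)/6<0$ and $f(c+1)=(c+1)(5c+6)/6>0$.
Thus $f$ has a root that is not an integer, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tight}
Let $X$ be a tight $s$-code in $\Omega(d)$, where $d\geq2$. Then one of the following holds.
\begin{enumerate}
\item $s=2$, and $X$ is the representation of a doubly regular tournament of order $2d+1$.
\item $s=3$, $d=2$, and $X$ is isomorphic to the code with $8$ points in Example~$\ref{ex:tight}$.
\item $s=5$, $d=3$, and $X$ is isomorphic to the vertex set of the Hessian polyhedron.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:shape} and \ref{lem:near}, we may assume that (2) of Lemma~\ref{lem:shape} holds.
Then $X$ is a tight spherical $2t$-design in $S^{2d-1}$, and so $t\leq2$ by \cite{BD}.
If $t=1$, then $s=2$ and $n=2d+1$, which is the first case.

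Let $t=2$, so that $s=5$. Put $\rho^2=2d+3$.
Then $n=d\rho^2$, and the roots of $R_2$ are $1/(1\pm\rho)$.
By Lemma~\ref{lem:arith}~(2), $\rho$ is an odd integer with $|\rho|\geq3$.
Since the $\bs{G}_{k,l}$ with $k+l\leq2$ span $\cA$, every function on $D(X)$ comes from $\Pi_2$.
So no line contains four points of $D(X)$. After choosing the sign of $\rho$, we have
\[
D(X)=\Bigl\{\alpha,\bar\alpha,\gamma,\bar\gamma,\frac1{1-\rho}\Bigr\},\qquad
\alpha=\frac1{1+\rho}+a\sqrt{-1},\quad\gamma=\frac1{1-\rho}+b\sqrt{-1},
\]
with $a,b>0$. Here $k_\alpha=(\rho+1)^3(\rho-2)/8$ by Lemma~\ref{lem:arith}~(2).
The equations $\av{v^2}=1/(2d)$, $\av{uv^2}=0$, and $\av{v^4}=3/(4d(d+1))$ give
\[
k_\alpha a^2=\frac{\rho(\rho+1)}8,\qquad k_\gamma b^2=\frac{\rho(\rho-1)}8,\qquad
k_\alpha a^4+k_\gamma b^4=\frac{3\rho^2}{4(\rho^2-1)}.
\]
Putting $w=5\rho-11$, we solve them as
\[
a^2=\frac\rho{(\rho+1)^2(\rho-2)},\qquad
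\frac{b^2}{a^2}=\frac{w(\rho+1)}{(\rho-1)^2},\qquad
k_\gamma=\frac{(\rho-1)^3(\rho+1)(\rho-2)}{8w}.
\]
By \eqref{eq:eig} for $(k,l)=(2,0)$, the number
\[
2\re(k_\gamma\gamma^2)=\frac{(\rho^2-1)(\rho-2)}{4w}-\frac{\rho(\rho-1)}4
\]
is an integer. Hence $w$ divides $125(\rho^2-1)(\rho-2)=(w+1)(w+6)(w+16)$, and so $w$ divides $96$.
Since $w\equiv4\pmod{10}$ and $|\rho|\geq3$, we have $\rho\in\{3,7,-17\}$.
The corresponding values of $w(\rho+1)$ are $16$, $192$, $1536$.
This number is a square by Lemma~\ref{lem:arith}~(1). Therefore $\rho=3$, $d=3$, $n=27$, and
\[
D(X)=\{\omega,\bar\omega,-1/2,-\omega/2,-\bar\omega/2\}.
\]

It remains to prove uniqueness.
Since $k_\omega=1$, the code consists of nine triples $\{\bs{x},\omega\bs{x},\bar\omega\bs{x}\}$.
Fix $\bs{x},\bs{y}\in X$ with $\bs{x}^*\bs{y}=-1/2$, and a unit vector $\bs{e}$ orthogonal to both.
From each of the other seven triples take the vector $\bs{w}$ with $\bs{x}^*\bs{w}=-1/2$.
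We say that $\bs{w}$ has type $j\in\{0,1,2\}$ if $\bs{y}^*\bs{w}=-\omega^j/2$.
The type determines the projection $\bs{p}_j$ of $\bs{w}$ to the span of $\bs{x},\bs{y}$, and
\[
\bs{p}_j^*\bs{p}_{j'}=\tfrac13\bigl(1+\omega^{j'-j}+\tfrac12(\omega^{-j}+\omega^{j'})\bigr).
\]
Thus $\|\bs{p}_0\|=1$, $\|\bs{p}_1\|^2=\|\bs{p}_2\|^2=1/2$, and $\bs{p}_1^*\bs{p}_2=0$.

The only possible vector of type $0$ is $\bs{p}_0$.
A vector of type $j\neq0$ has the form $\bs{p}_j+\zeta\bs{e}/\sqrt2$ with $|\zeta|=1$.
Two vectors of the same type satisfy $|1+\bar\zeta\zeta'|=1$, so $\zeta'=\omega^{\pm1}\zeta$.
Hence the types $0,1,2$ occur exactly $1,3,3$ times.
After multiplying $\bs{e}$ by a unit scalar, the vectors of type $1$ have $\zeta=1,\omega,\bar\omega$.
The inner products between the types $1$ and $2$ then force $\zeta=-1,-\omega,-\bar\omega$ for type $2$.
So $X$ is unique up to isomorphism, and it is the code in Example~\ref{ex:tight}~(3).
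\end{proof}

\begin{remark}
A set attaining the bound in Theorem~\ref{thm:RS} has degree at least $|\cS|-1$, and Theorem~\ref{thm:tight} concerns this least value.
We do not classify the sets of larger degree.
Already for $\cS=\{0,1\}^2$ they include the codes obtained from SIC-POVMs \cite{RS,NS3}.
\end{remark}

\end{document}
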